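\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}

\title[Undecidability of maximal densities]{On the undecidability of the maximal density of a set avoiding solutions to linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a finite family of integer linear forms, each in at least three variables. Candela and Sisask proved that the maximal density of an $\cF$-free subset of $\Z_p$ converges as $p\to\infty$ over primes, and asked whether the limit has a formula in terms of the coefficients. We answer this negatively: no algorithm decides whether the limit equals a given rational number, or whether it is rational at all. Moreover, up to a rational affine transformation, every real number computable in polynomial time is such a limit. Thus the limit can be transcendental, or algebraic of any degree. The same results hold for subsets of $\{1,\ldots,N\}$, already for forms in exactly three variables.
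\end{abstract}

\maketitle

\section{Introduction}

How dense can a set be if it contains no solution to a given linear equation? For a translation-invariant equation the maximal density tends to $0$, and the difficulty lies in the rate. For the other equations, whose systematic study was begun by Ruzsa \cite{Ruzsa}, the maximal density stays bounded away from $0$, and the problem is to determine a constant. For $x+y=z$ this constant is $1/2$ in the integers and $1/3$ modulo a large prime. For $x+y=kz$ with $k\geq 4$ it is, in the integers, an explicit rational function of $k$ \cite{BHKLS}. Further cases are solved in \cite{Hegarty}, and \cite{HO} gives a recent account of how much remains open.

Such examples suggest that the constant might always be given by some arithmetic expression in the coefficients. In this paper we show that for finite families of equations it is not. We begin with some notation.

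\begin{defn}
Let $\cF$ be a finite family of linear forms with non-zero integer coefficients. A subset $A$ of an abelian group is \emph{$\cF$-free} if no form in $\cF$ vanishes at a tuple of elements of $A$ (not necessarily distinct). We write $d_\cF([N])$ and $d_\cF(\Z_p)$ for the largest density of an $\cF$-free subset of $[N]=\{1,\ldots,N\}\subset\Z$ and of $\Z_p=\Z/p\Z$ respectively. We write $d_\cF(\T)$ for the supremum of the measures of measurable $\cF$-free subsets of $\T=\R/\Z$.
\end{defn}

Candela and Sisask \cite[Theorem 1.3]{CS} proved that if each form in $\cF$ has at least three variables then
\begin{equation}\label{CS}
d_\cF(\Z_p)\to d_\cF(\T)\quad\text{as $p\to\infty$ over primes.}
\end{equation}
They asked whether this limit has a simple formula in terms of the coefficients of the forms, and returned to the problem of understanding it in \cite{CS2}. Our main result is the following.

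\begin{theorem}\label{undec}
There is an algorithm which assigns to each Turing machine a rational number $r$ and a finite family $\cF$ of linear forms, each in at least three variables, with the following property. If the machine does not halt on the empty input then $d_\cF(\T)=r$. If it halts then $d_\cF(\T)$ is a transcendental number greater than $r$.
\end{theorem}

Thus no algorithm decides whether $d_\cF(\T)$ equals a given rational, whether it exceeds a given rational, or whether it is rational or algebraic. This rules out every formula whose value can be effectively compared with a rational number.

We do not know of any earlier example in which $d_\cF(\T)$ is irrational. In fact the possible values are very diverse. A real number $\alpha$ is \emph{computable in polynomial time} if a rational within $2^{-\nu}$ of $\alpha$ can be computed in time polynomial in $\nu$. Examples are $\pi$, $e$, $\log 2$ and all real algebraic numbers; see \cite{Ko}.

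\begin{theorem}\label{values}
Let $\alpha$ be a real number computable in polynomial time. Then there is a finite family $\cF$ of linear forms, each in at least three variables, such that $d_\cF(\T)=r_0+r_1\alpha$ for some rationals $r_0$ and $r_1>0$.
\end{theorem}

In particular every real number field is generated by one of these densities. Both theorems will be deduced from their analogues in Ruzsa's original setting, where three variables suffice.

\begin{theorem}\label{integers}
Theorems \ref{undec} and \ref{values} hold with $d_\cF(\T)$ replaced by $\lim_{N\to\infty}d_\cF([N])$, this limit existing, and with every form in exactly three variables. In the analogue of Theorem \ref{undec}, the number of forms can be bounded by an absolute constant.
\end{theorem}

The families that we use modulo $p$ consist of these three-variable forms together with finitely many sums $x_1+\cdots+x_m$. We do not settle the case of a single equation; see Section \ref{Remarks}.

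Results of this kind are known for hypergraph Tur\'an densities; see Li and Liu \cite{LL} and the references there. Undecidability is also known for inequalities between homomorphism densities \cite{HN} and between densities of linear configurations \cite{Li}. For solution-free sets, the earlier hardness results that we know of concern finding a large solution-free subset of a given finite set \cite{MT}.

Two existing ideas enter our proof. The first goes back to Graham, Spencer and Witsenhausen \cite{GSW}. A constraint such as $x\neq 2y$ relates only integers with a fixed ratio, so it gives an extremal problem on a lattice of prime exponents, with geometrically decaying weights. See \cite{KK} for quotient-free sets, \cite{NO} for irrational densities arising from geometric progressions, and \cite{AC} for a related reduction on $\T$. The second idea is the simulation of Turing machines by tilings \cite{Berger}, and in particular the use of such simulations to prescribe the digits of a ground state energy \cite{AI,WC}.

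The first idea does not apply directly here, because the solutions of an equation in three variables link integers with unrelated factorizations. Our main task is to make such an equation imitate one in two variables, with no error in the limiting density. We force the exponents of certain primes to be multiples of $3$ on an extremal set, and give the third variable a coefficient in which these primes have exponent $1$. The third term can then never match the valuation of the other two, so these must match each other.

The paper is organized as follows. Section \ref{Tradeoff} contains a counting inequality. In Section \ref{Equations} we use it, together with a coupling argument, to express a weighted independent set problem on a lattice as a maximal density in $[N]$. In Section \ref{Transference} we transfer this to $\Z_p$. Section \ref{Machines} encodes computations in the lattice problem, and in Section \ref{Final} we deduce the three theorems.

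Throughout, $\N_0=\{0,1,2,\ldots\}$. Asymptotic notation refers to $N\to\infty$ with the equations fixed, and is uniform in the set $A$.

\section{A trade-off inequality}\label{Tradeoff}

In this section we show that a solution-free set can contain certain integers only at the expense of omitting others. Fix a finite set $\cP$ of primes with
\begin{equation}\label{kappa}
\kappa:=\sum_{q\in\cP}\frac1q\leq\frac1{200},
\end{equation}
and put $\Pi=\prod_{q\in\cP}q$ and $\theta=\prod_{q\in\cP}(1-1/q)$. Note that $\theta\geq 1-\kappa$.

\begin{defn}
The \emph{type} of a positive integer is its largest divisor composed of primes in $\cP$. We write $C(e)$ for the set of elements of $[N]$ of type $e$.
\end{defn}

Thus $C(e)$ consists of the integers $eu\in[N]$ with $u$ coprime to $\Pi$. The sum of $1/e$ over all types is $1/\theta$.

\begin{lemma}\label{trade}
Let $c_0,c_1,c_2$ be positive integers with $c_2\leq c_1$, and let $e_0,e_1,e_2$ be types. Suppose that the three integers $c_ie_i$ become pairwise coprime on division by their greatest common divisor. If $A\subset[N]$ contains no solution to $c_0x+c_1y=c_2z$, then
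\[
\big|\{x\in A\cap C(e_0): c_0x\leq c_2N\}\big|\;\leq\; 3\sum_{i=1}^2\frac{c_ie_i}{c_0e_0}\,|C(e_i)\setminus A|+o(N).
\]
\end{lemma}

\begin{proof}
Let $f$ be the greatest common divisor, and put $a_i=c_ie_i/f$ and $Y=c_2N/f$. For $x=e_0u_0$ in the set on the left, let $h=Y-a_0u_0\geq0$. We discard the $O(\sqrt N)$ elements with $h<\sqrt N$. For each remaining $x$, let $\Omega(x)$ be the set of pairs $(u_1,u_2)$ of integers coprime to $\Pi$ such that
\[
a_0u_0+a_1u_1=a_2u_2,\qquad h/3\leq a_1u_1\leq 2h/3.
\]
For such a pair, $a_1u_1$ and $a_2u_2$ lie in $(0,Y]$. Since $c_2\leq c_1$, it follows that $y=e_1u_1\in C(e_1)$ and $z=e_2u_2\in C(e_2)$. As $(x,y,z)$ solves the equation, one of $y,z$ lies outside $A$.

Without the coprimality condition, the pairs form a progression with difference $(a_2,a_1)$ and with $h/(3a_1a_2)+O(1)$ terms. Let $q\in\cP$. If $q\nmid a_2$ then $q$ divides $u_1$ once in every $q$ terms. If $q\mid a_2$ then $q\nmid a_0u_0$, so $q$ never divides $u_1$. The same reasoning applies to $u_2$. Hence, for large $N$,
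\[
|\Omega(x)|\geq(1-2\kappa)\frac{h}{3a_1a_2}-O(1)\geq\frac{h}{4a_1a_2}.
\]

Let each $x$ divide a unit of mass equally among the pairs in $\Omega(x)$, and let each pair pass its share to one of $y,z$ that lies outside $A$. If $u_1$ is fixed, then $u_0$ lies in a single class modulo $a_2$. So $h$ runs over part of a progression of difference $a_0a_2$ inside $[\tfrac32a_1u_1,3a_1u_1]$. The mass received by $e_1u_1$ in the role of $y$ is therefore at most
\[
\sum_h\frac{4a_1a_2}{h}\leq 4a_1a_2\Big(\frac{\log 2}{a_0a_2}+\frac1{\sqrt N}\Big)\leq\frac{3a_1}{a_0}+o(1).
\]
If $u_2$ is fixed, then $u_0$ lies in a single class modulo $a_1$, and $Y-a_2u_2=h-a_1u_1\in[h/3,2h/3]$. The same calculation bounds the mass received by $e_2u_2$ in the role of $z$ by $3a_2/a_0+o(1)$. Summing over the recipients gives the result.
\end{proof}

\section{From lattice graphs to equations}\label{Equations}

We now describe the combinatorial problem that our equations will encode. Call distinct primes $P_1,\ldots,P_D$ \emph{admissible} if $\sum_k1/P_k\leq1/400$. Given such primes, we write
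\[
g(n)=\prod_{k=1}^DP_k^{3n_k}\quad(n\in\Z^D),\qquad \Lambda=\sum_{n\in\N_0^D}\frac1{g(n)}=\prod_{k=1}^D\frac{1}{1-P_k^{-3}}\leq2.
\]

\begin{defn}
A \emph{lattice graph} $\Gamma$ of dimension $D$ consists of a finite set $T$ of \emph{colours}, a positive integer weight $b_i$ for each $i\in T$, and a finite set $E$ of triples $(i,j,s)$ with $i,j\in T$ distinct and $s\in\Z^D$. Its \emph{vertices} are the elements of $T\times\N_0^D$. A set $X$ of vertices is \emph{independent} if it does not contain both $(i,n)$ and $(j,n+s)$ for any $n$ and any $(i,j,s)\in E$. The \emph{value} of $\Gamma$ is
\[
V(\Gamma)=\sup_{X\text{ independent}}\ \sum_{(i,n)\in X}\frac{b_i}{g(n)}.
\]
\end{defn}

The goal of this section is the following result. The negative term in part (ii) will be needed in Section \ref{Transference}.

\begin{proposition}\label{encode}
Given $\Gamma$ and admissible primes $P_1,\ldots,P_D$, one can compute a family $\cF$ of at most $2D+|T|^2+|T|+|E|$ forms in three variables, a set $\cP$ satisfying \eqref{kappa}, and rationals $r_0\geq\theta$ and $r_1>0$, such that the following hold with $\delta=r_0+r_1V(\Gamma)$.
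\begin{enumerate}[(i)]
\item There are $\cF$-free subsets of $[N]$ of size $\delta N-o(N)$.
\item Every $\cF$-free set $A\subset[N]$ satisfies $|A|\leq\delta N-\frac12|C(1)\setminus A|+o(N)$.
\end{enumerate}
In particular $d_\cF([N])\to\delta$.
\end{proposition}

We first choose some parameters. Put $\Pi_0=P_1\cdots P_D$, let $t>4|E|$ be a power of $2$, and put $R=t\Pi_0-1$, so that $R\geq4|E|\Pi_0$. Choose distinct primes $\ell_i$, $i\in T$, each larger than $t\Pi_0$, than $400|T|$, and than $1/g(s)$ for every $s$ occurring in $E$. The set $\cP$ consisting of the $P_k$ and the $\ell_i$ satisfies \eqref{kappa}.

Next choose a rational $\rho$ with even numerator such that, for each $i\in T$, the number
\[
\gamma_i=1-\rho b_i\ell_i
\]
lies in $(0,1)$ and has numerator divisible by $\ell_i$. These are non-empty open conditions on $\rho$ at the real place, at $2$, and at each $\ell_i$. So $\rho$ exists by weak approximation, and can be found by search. The numerator and denominator of $\gamma_i$ are both odd.

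The family $\cF$ consists of four kinds of forms. The first three are written as $c_0x+c_1y-c_2z$.
\begin{enumerate}[(F1)]
\item For $k\in[D]$ and $r\in\{1,2\}$: $c_2=P_k^{2r}$, $c_0\in(c_2/2,c_2]$ is a power of $2$, and $c_1\in[c_2,3c_2)$ is $P_k^r$ times a power of $3$.
\item For $i,j\in T$, possibly equal: $c_1=c_2=\ell_i\ell_j$, and $c_0\in(c_2/2,c_2]$ is a power of $2$.
\item For $i\in T$: $c_2/c_0=\gamma_i$ in lowest terms, and $c_1\in[c_2,2c_2)$ is $\ell_i$ times a power of $2$.
\item For $(i,j,s)\in E$: the form obtained by clearing denominators in
\begin{equation}\label{edge}
\frac{Rx}{\ell_i}+\frac{y}{\ell_j\,g(s)}=\Pi_0z.
\end{equation}
\end{enumerate}

We define a reservoir $U$, which will supply the third variable, and a cell $C_v$ for each vertex $v=(i,n)$, by
\[
U=\bigcup_{n\in\N_0^D}C(g(n)),\qquad C_v=\{x\in C(\ell_ig(n)):x>\gamma_iN\}.
\]
These sets are pairwise disjoint. The choice of $\gamma_i$ makes the size of a cell proportional to the weight of its vertex:
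\begin{equation}\label{sizes}
|U|=\theta\Lambda N+o(N),\qquad |C_v|=\frac{\theta\rho b_i}{g(n)}N+O(1).
\end{equation}
Proposition \ref{encode} will follow from three lemmas.

\begin{lemma}\label{free}
If $X$ is independent then $A_X=U\cup\bigcup_{v\in X}C_v$ is $\cF$-free.
\end{lemma}

\begin{lemma}\label{outside}
If $A\subset[N]$ is $\cF$-free, then at most $\frac14|U\setminus A|+o(N)$ of its elements lie outside $U\cup\bigcup_vC_v$.
\end{lemma}

\begin{lemma}\label{inside}
If $A\subset[N]$ is $\cF$-free, then
\[
\sum_v|A\cap C_v|\leq\theta\rho V(\Gamma)N+\tfrac14|U\setminus A|+o(N).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{encode} using Lemmas \ref{free}--\ref{inside}]
Take $r_0=\theta\Lambda$ and $r_1=\theta\rho$. Part (i) follows from \eqref{sizes} and Lemma \ref{free}, applied to finite independent sets of weight approaching $V(\Gamma)$. For part (ii), add the bounds of Lemmas \ref{outside} and \ref{inside} to $|A\cap U|=|U|-|U\setminus A|$, and use $C(1)\subset U$.
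\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
If three non-zero rationals sum to $0$, then at each prime two of them have the same valuation. Every element of $A_X$ has $P_k$-adic valuation divisible by $3$, so the three terms of (F1) have valuations congruent to $0,r,2r$ modulo $3$. Hence (F1) has no solution in $A_X$. A solution to (F2) would have $\ell_i\ell_j\mid x$, and a solution to (F3) would have $\ell_i\mid x$ and $x<\gamma_iN$. There is no such $x$ in $A_X$.

Suppose that $x,y,z\in A_X$ satisfy \eqref{edge}. Since $\ell_i\neq\ell_j$ and $\ell_i\nmid R$, we have $\ell_i\mid x$ and $\ell_j\mid y$. Thus $x\in C_{(i,n)}$ and $y\in C_{(j,n')}$ for some vertices $(i,n),(j,n')\in X$. As $P_k\nmid R$, the $P_k$-adic valuations of the three terms of \eqref{edge} are $3n_k$, $3(n_k'-s_k)$, and a number congruent to $1$ modulo $3$. The first two must therefore agree, for every $k$. So $n'=n+s$, contradicting independence.
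\end{proof}

\begin{proof}[Proof of Lemma \ref{outside}]
For any $\epsilon>0$, all but $\epsilon N$ elements of $[N]$ have types in a finite set independent of $N$. We may therefore sum the inequality of Lemma \ref{trade} over types, with total error $o(N)$. An element outside $U\cup\bigcup_vC_v$, of type $e$ say, falls under one of the following cases. In each we apply Lemma \ref{trade} with $e_0=e$ and with types $e_1=e_2$ such that $C(e_1)\subset U$.

\emph{Case 1: for some $k$, the exponent $m$ of $P_k$ in $e$ is congruent to $r\in\{1,2\}$ modulo $3$.} We use (F1), with $e_1=e_2=P_k^{m-r}$. On division by $P_k^m$, the integers $c_ie_i$ become $c_0e/P_k^m$, a power of $3$, and $P_k^r$, which are pairwise coprime. Since $c_0\leq c_2$ and $c_1+c_2\leq8c_0$, we obtain
\[
|A\cap C(e)|\leq\frac{24e_1}{e}|C(e_1)\setminus A|+o(N).
\]
For fixed $k$ and $e_1$, the sum of $e_1/e$ over the relevant types $e$ is at most
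\[
(P_k^{-1}+P_k^{-2})\frac{1-P_k^{-1}}{\theta}\leq\frac1{\theta P_k}.
\]
So this case contributes at most $(24\kappa/\theta)|U\setminus A|+o(N)$ elements.

\emph{Case 2: $\ell_i\ell_j\mid e$ for some $i,j$.} We use (F2), with $e_1=e_2=1$. On division by $\ell_i\ell_j$, two of the integers in question become $1$, so $|A\cap C(e)|\leq(12/e)|C(1)\setminus A|+o(N)$. The sum of $1/e$ over these types is at most $\kappa^2/\theta$.

\emph{Case 3: $e=\ell_ig(n)$ and the element is at most $\gamma_iN$.} We use (F3), with $e_1=e_2=g(n)$. On division by $e$, the three integers become $c_0$, a power of $2$, and $c_2/\ell_i$. These are pairwise coprime, because $c_0$ and $c_2$ are odd and coprime. Since $c_1+c_2\leq3c_0$, the number of such elements of $A$ is at most $(9/\ell_i)|C(g(n))\setminus A|+o(N)$. Summing over $i$ and $n$ gives at most $9\kappa|U\setminus A|+o(N)$.

The result follows, since $24\kappa/\theta+12\kappa^2/\theta+9\kappa<1/4$.
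\end{proof}

A set $A$ may occupy just part of each cell. To deal with this we sample one point from every cell, in such a way that every two adjacent vertices yield a solution to \eqref{edge}.

\begin{proof}[Proof of Lemma \ref{inside}]
Given $\epsilon>0$, fix a finite set $W$ of vertices such that the other cells contain at most $\epsilon N$ elements in total. For $v=(i,n)$, the cell $C_v$ consists of the integers $\ell_ig(n)u$ with $u$ coprime to $\Pi$ and lying in an interval $I_v$ of length $H_v=\rho b_iN/g(n)$.

Put $M=\Pi_0\Pi$, and choose one of the $\theta M$ reduced residue classes $u$ modulo $M$ uniformly at random. Then, independently for each $v=(i,n)\in W$, choose $u_v$ uniformly from the integers of $I_v$ in this class, and let $x_v=\ell_ig(n)u_v$. Let $X$ be the set of $v\in W$ with $x_v\in A$. Each element of $C_v$ is chosen with probability $(1+o(1))/(\theta H_v)$, so
\begin{equation}\label{marginal}
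\mathbb{E}\sum_{v\in X}\theta H_v=\sum_{v\in W}|A\cap C_v|+o(N).
\end{equation}

Consider an \emph{edge}, meaning a pair $v=(i,n)$, $v'=(j,n+s)$ in $W$ with $(i,j,s)\in E$. We have $Ru_v+u_{v'}\equiv t\Pi_0u\pmod M$. Hence
\[
w=(Ru_v+u_{v'})/\Pi_0
\]
is a positive integer congruent to $tu$ modulo $\Pi$, and in particular it is coprime to $\Pi$. With $z_{vv'}=g(n)w$, the triple $(x_v,x_{v'},z_{vv'})$ solves \eqref{edge}. The left side of \eqref{edge} is at most $2N$ by the choice of $\ell_i$ and $\ell_j$, so $z_{vv'}\in C(g(n))$. If $v,v'\in X$, it follows that $z_{vv'}\notin A$.

We therefore obtain an independent set by deleting from $X$ the first vertex of each edge with $z_{vv'}\notin A$. This gives
\begin{equation}\label{delete}
\sum_{v\in X}\theta H_v\leq\theta\rho V(\Gamma)N+\sum_{\text{edges }vv'}\theta H_v\,1_{\{z_{vv'}\notin A\}}.
\end{equation}

It remains to check that $z_{vv'}$ is well spread. A given value of $w$ determines $u_v$ modulo $\Pi$. Since $u_{v'}=\Pi_0w-Ru_v$ lies in $I_{v'}$, it also confines $u_v$ to an interval of length $H_{v'}/R$. So it arises from at most $H_{v'}/(R\Pi)+1$ pairs $(u_v,u_{v'})$. Each of these has probability at most $(1+o(1))M/(\theta H_vH_{v'})$. Thus $z_{vv'}$ takes any given value with probability at most $(1+o(1))\Pi_0/(\theta RH_v)$, and
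\[
\theta H_v\,\mathbb{P}(z_{vv'}\notin A)\leq\frac{\Pi_0}{R}|C(g(n))\setminus A|+o(N).
\]
Each $n$ occurs for at most $|E|$ edges, and $|E|\Pi_0/R\leq1/4$. We now take expectations in \eqref{delete}, use \eqref{marginal}, and let $\epsilon\to0$.
\end{proof}

\section{Transference to $\Z_p$}\label{Transference}

In this section we show that forbidding short zero sums confines a large subset of $\Z_p$ to an interval, up to dilation, so that the problem becomes one about integers. We shall use the following theorem of Freiman; see \cite[\S2.8]{Nathanson}.

\begin{theorem}\label{Freiman}
Let $p$ be prime and let $B\subset\Z_p$ satisfy $|B|\leq p/35$ and $|B+B|\leq2.4|B|-3$. Then $B$ is contained in an arithmetic progression with $|B+B|-|B|+1$ terms.
\end{theorem}

\begin{proposition}\label{transfer}
Let $\cF$ and $\delta$ be as in Proposition \ref{encode}. Let $k\geq100$ be even and at least the sum of the absolute values of the coefficients of each form in $\cF$. Put
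\[
\cF'=\cF\cup\{x_1+\cdots+x_m:3\leq m\leq k\}.
\]
Then $d_{\cF'}(\Z_p)\to\delta/k$ as $p\to\infty$ over primes.
\end{proposition}

\begin{proof}
Let $p$ be large and $N=\lfloor p/k\rfloor$. Since $kN<p$, an $\cF$-free subset of $[N]$ is $\cF'$-free modulo $p$. This gives the lower bound.

Now let $A\subset\Z_p$ be $\cF'$-free. We must show that $|A|\leq\delta N+o(N)$, and as $\delta\geq\theta>0.99$ we may assume that $|A|\geq0.99N$. No sum of between $1$ and $k$ elements of $A$ vanishes, since a vanishing sum of one or two elements could be repeated.

Let $B=A\cup\{0\}$. The $(k-2)$-fold sumset of $B$ is disjoint from $-A$. The Cauchy--Davenport inequality, applied to $(k-2)/2$ copies of $B+B$, then gives $\frac{k-2}{2}(|B+B|-1)<p$. Hence $|B+B|\leq2.05N$, and Theorem \ref{Freiman} places $B$ in a progression with at most $1.06N$ terms.

Dilation preserves $\cF'$-freeness. We may thus regard $B$ as a set of integers with least element $-u$ and greatest element $v$, where $0\leq u\leq v$ and $u+v+1\leq1.06N$. Then $v\geq0.49N$, and $A$ omits at most $0.07N$ integers of $[-u,v]$. From now on $A+A$ denotes the sumset in $\Z$.

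If an integer $h$ is not in $A+A$, then $A$ contains at most half of the integers in any interval symmetric about $h/2$. For $v/2\leq h\leq3v/2$ there is such an interval inside $[0,v]$ containing at least $v/2$ integers. Since $v/4>0.07N$, we conclude that
\begin{equation}\label{middle}
\Z\cap[v/2,3v/2]\subset A+A.
\end{equation}
Put $w=\max(v-N,0)$. We claim that
\begin{equation}\label{loss}
|C(1)\setminus A|\geq4\max(u,w)-O(1).
\end{equation}
In proving this we use that $C(1)$ contains at least $0.99|I|-O(1)$ elements of any interval $I\subset[N]$.

Suppose that $u>0$, so that $-u\in A$. If $u\geq v/20$ then $ju\in[v/2,3v/2]$ for some $j\leq10$, and \eqref{middle} yields a vanishing sum of $j+2$ elements of $A$. So $10u<v/2\leq N$. Since $10u\notin A+A$, the set $A$ contains at most half of $[0,10u]$. Hence $|C(1)\setminus A|\geq4u-O(1)$.

Suppose that $w>0$, and let $h=kv-p$, so that $h>k(w-1)\geq0$. If $h>v$ then $p-(k-2)v<v$, so $p-jv\in[v/2,3v/2]$ for some $1\leq j\leq k-2$. By \eqref{middle}, $p$ is then a sum of $j+2$ elements of $A$, which is impossible. So $h\leq v$. Since $2v-h=p-(k-2)v\notin A+A$, the set $A$ contains at most half of $[v-h,v]$. At most $w$ integers in this interval exceed $N$, so
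\[
|C(1)\setminus A|\geq0.49h-w-O(1)\geq4w-O(1).
\]
This proves \eqref{loss}.

Finally, $A\cap[N]$ is an $\cF$-free set of integers. By Proposition \ref{encode}(ii) and \eqref{loss},
\[
|A|\leq|A\cap[N]|+u+w\leq\delta N-2\max(u,w)+u+w+o(N)\leq\delta N+o(N).\qedhere
\]
\end{proof}

\section{From machines to lattice graphs}\label{Machines}

We now construct lattice graphs with prescribed values. It is convenient to pass through labellings of $\N_0^D$ by local rules which can detect the boundary of the orthant. We order $\N_0^D$ coordinatewise.

\begin{defn}
A \emph{scheme} of dimension $D$ consists of a finite alphabet $\Sigma$, a finite set $S\subset\N_0^D\setminus\{0\}$ of \emph{probes}, a set $W(\sigma)\subset S$ and an integer $a(\sigma)$ for each $\sigma\in\Sigma$, and a finite set $\Phi\subset\Sigma\times\Sigma\times\Z^D$ of \emph{forbidden triples}. For $n\in\N_0^D$ let
\[
W_n=\{s\in S:n-s\notin\N_0^D\}.
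\]
A labelling $\lambda:\Omega\to\Sigma$ of a set $\Omega\subset\N_0^D$ is \emph{valid} if $W(\lambda(n))=W_n$ for all $n\in\Omega$, and $(\lambda(n),\lambda(n'),n'-n)\notin\Phi$ for all $n,n'\in\Omega$.

The scheme \emph{computes} $f:\N_0^D\to\Z$ if $\N_0^D$ has a valid labelling and, for each $n$, every valid labelling $\lambda$ of the box $\{n':0\leq n'\leq n\}$ satisfies $a(\lambda(n))=f(n)$.
\end{defn}

An independent set need not come from a valid labelling. However, an error at $n$ can affect the output only at sites $n'\geq n$, and the total weight of these is comparable to that of $n$. This is the basis of the next lemma.

\begin{lemma}\label{scheme}
Given a scheme computing $f$, and admissible primes, one can compute a lattice graph $\Gamma$ and a rational $r$ such that
\[
V(\Gamma)=r+\sum_{n\in\N_0^D}\frac{f(n)}{g(n)}.
\]
Moreover $|T|=2|\Sigma|$ and $|E|\leq(4+|S|)|\Sigma|^2+|\Phi|$.
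\end{lemma}

\begin{proof}
Let $T=\Sigma\times\{1,2\}$. The set $E$ consists of the triples $((\sigma,i),(\tau,j),0)$ with $\sigma\neq\tau$, together with the triples $((\sigma,1),(\tau,2),s)$ for which $(\sigma,\tau,s)\in\Phi$ or $s\in W(\tau)$. Let $F$ be a positive integer bounding $|a|$, and hence $|f|$. Put $K_1=4F$ and $K_0=2K_1|S|+4F$, and assign the weights
\[
b_{(\sigma,1)}=K_0,\qquad b_{(\sigma,2)}=K_0+K_1|W(\sigma)|+a(\sigma).
\]
If $\lambda$ is a valid labelling of $\N_0^D$, then placing the colours $(\lambda(n),1)$ and $(\lambda(n),2)$ at each site $n$ gives an independent set. The total weight of these two colours is
\[
\omega_0(n)=2K_0+K_1|W_n|+f(n).
\]
We have $\sum_n\omega_0(n)/g(n)=r+\sum_nf(n)/g(n)$, where
\[
r=2K_0\Lambda+K_1\Lambda\sum_{s\in S}\big(1-1/g(s)\big).
\]
So it suffices to show that no independent set does better.

Let $X$ be independent, and let $\omega(n)$ be the total weight of its colours at $n$. Let $Z$ be the set of sites carrying at most one colour. Every other site $n$ carries exactly the colours $(\lambda(n),1)$ and $(\lambda(n),2)$ for some letter $\lambda(n)$, and this partial labelling contains no forbidden triple. Let $Z'$ be the set of $n\notin Z$ for which $W(\lambda(n))$ is a proper subset of $W_n$. Write $Z_+=Z+\N_0^D$ and $Z'_+=Z'+\N_0^D$. We claim that
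\begin{equation}\label{excess}
\omega-\omega_0\leq-K_01_Z-K_11_{Z'}+(K_1|S|+2F)1_{Z_+}+2F\,1_{Z'_+}.
\end{equation}

At sites of $Z_+\cup Z'$ this is immediate from the definition of the weights. Let $n$ be any other site. If $s\in W(\lambda(n))\setminus W_n$, then $n-s$ is a site carrying no colour $(\sigma,1)$, so it lies in $Z$, contrary to $n\notin Z_+$. Hence $W(\lambda(n))=W_n$, and
\[
\omega(n)-\omega_0(n)=a(\lambda(n))-f(n)\leq2F.
\]
This gives \eqref{excess} if $n\in Z'_+$. If $n\notin Z'_+$, then no site of the box below $n$ lies in $Z_+\cup Z'$. So $\lambda$ is valid on that box, and $a(\lambda(n))=f(n)$. This proves the claim.

Since $\Lambda\leq2$, the sum of $1/g$ over $Z_+$ is at most twice its sum over $Z$, and likewise for $Z'$. By the choice of $K_0$ and $K_1$, it follows from \eqref{excess} that $\sum_n(\omega(n)-\omega_0(n))/g(n)\leq0$.
\end{proof}

Next we fit a computation of polynomial length into a box of side $\nu$, by folding both space and time. Our machines are deterministic and have a single one-sided tape. They start and halt on the first cell, never attempt to move to the left of it, and output an integer determined by the halting state. After halting, the configuration stays fixed. Given $m\geq2$, let $w_{\nu,m}$ be the binary word of length $\nu+1$ whose last $\min(m,\nu+1)$ letters are $1$ and whose other letters are $0$.

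\begin{lemma}\label{fold}
Let $\cM$ be a machine, and let $h\geq1$ and $m\geq2$. For $\nu\in\N_0$, let $a_\nu$ be the output of $\cM$ on $w_{\nu,m}$ if it halts within $(\nu+1)^h-1$ steps, and let $a_\nu=0$ otherwise. Then one can construct a scheme of dimension $2h+1$ which computes the function equal to $a_\nu$ at $(\nu,\ldots,\nu)$ and to $0$ off the diagonal. The numbers $|\Sigma|$, $|S|$ and $|\Phi|$ do not depend on $m$.
\end{lemma}

\begin{proof}
Index the coordinates by $0,\ldots,2h$, with unit vectors $\mathbf e_i$. The probes are $\mathbf e_0,\ldots,\mathbf e_{2h}$ and $m\mathbf e_1$. Each letter has a geometric part and a tape part. Conditions on a single letter are imposed by deleting letters from the alphabet, and conditions on two letters at a given displacement by forbidden triples.

\emph{Step 1: the geometric part.} At the site $n$, this part is to record $W_n$, the parity of each $n_i$, and the sign of each $n_i-n_0$. The set $W_n$ is correct by validity, and it tells us which coordinates vanish and whether $n_1<m$. We require the recorded parity of $n_i$ to be even if $n_i=0$, and otherwise to be opposite to that recorded at $n-\mathbf e_i$. If $n_0n_i=0$ then the sign of $n_i-n_0$ is determined by $W_n$, and we require that it be recorded correctly. Otherwise, for $i\geq1$, we require it to agree with the sign recorded at $n-\mathbf e_0-\mathbf e_i$. By induction, every valid labelling of a box with least element $0$ has the correct geometric parts.

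\emph{Step 2: a path through the cube.} We traverse $\{0,\ldots,\nu\}^h$ in the usual back-and-forth order, starting at $(\nu,\ldots,\nu)$. At a point $\xi$, give the $i$th coordinate the direction $-1$ if $\sum_{j>i}(\nu-\xi_j)$ is even, and $+1$ otherwise. The successor of $\xi$ is found by taking the least $i$ for which a unit step in that direction stays in the cube. The predecessor is found in the same way with all directions reversed. By induction on $h$, this path visits every point exactly once. The steps from $\xi$ to its successor and predecessor, and whether these exist, depend only on the parities of the $\nu-\xi_i$ and on which $\xi_i$ equal $0$ or $\nu$.

Let $Q_\nu$ be the set of sites $(\nu,\xi,\eta)$ with $\xi,\eta\in\{0,\ldots,\nu\}^h$. We view it as a square space-time diagram of side $(\nu+1)^h$. The position of $\xi$ on the path specifies a tape cell, and the position of $\eta$ on the reversed path, counted from $0$, specifies a time. Thus $(\nu,\ldots,\nu)$ represents the first cell at time $(\nu+1)^h-1$.

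The geometric part of a letter tells us whether its site lies in some $Q_\nu$. If so, it also tells us which sides of the diagram the site lies on, and which unit steps lead to its neighbours in the diagram. The first $\nu+1$ cells are those with $\xi_2=\cdots=\xi_h=\nu$, and in such a cell the letter of $w_{\nu,m}$ is $1$ exactly when $\xi_1<m$. So the geometric part determines the initial content of each cell as well.

\emph{Step 3: the tape part.} This part is empty outside the sets $Q_\nu$. At a site of $Q_\nu$ it is a triple, which is to record the contents of the cell and of its two neighbours at the given time. Here the content of a cell is its symbol, together with the state of $\cM$ if the head is there. We require that:
\begin{enumerate}[(a)]
\item at time $0$ the middle entry is the initial content of the cell;
\item entries referring to cells beyond the ends of the diagram are blank;
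\item the triples at neighbouring cells at the same time overlap consistently;
\item the middle entry at each later time is obtained from the triple at the previous time by the transition rule of $\cM$.
\end{enumerate}
By Step 2, these are conditions on single letters or on letters a unit step apart. The head cannot leave the diagram in the time available. So, by induction on time, they have exactly one solution on $Q_\nu$, namely the true computation.

Finally, if the geometric part of $\sigma$ says that all coordinates are equal and its middle entry shows a halting state, let $a(\sigma)$ be the corresponding output. Otherwise let $a(\sigma)=0$. The intended labelling of the orthant is valid, and $Q_\nu$ lies in the box below $(\nu,\ldots,\nu)$. So the scheme computes the stated function.
\end{proof}

\section{Proofs of the main results}\label{Final}

Let us collect what has been proved. Suppose we are given $\cM$, $h$, $m$ and admissible primes $P_1,\ldots,P_{2h+1}$, and put $B=(P_1\cdots P_{2h+1})^3$, so that $g(\nu,\ldots,\nu)=B^\nu$. By Lemmas \ref{fold} and \ref{scheme} and Proposition \ref{encode}, we can compute a family $\cF$ of forms in three variables and rationals $r_0$ and $r_1>0$ such that
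\begin{equation}\label{series}
\lim_{N\to\infty}d_\cF([N])=r_0+r_1\sum_{\nu\geq0}a_\nu B^{-\nu}.
\end{equation}
The number of forms is bounded in terms of $\cM$ and $h$ alone.

\begin{proof}[Proof of Theorem \ref{integers}]
We begin with undecidability. Fix a standard enumeration $M_2,M_3,\ldots$ of Turing machines. Let $\cM$ be a machine which, on input $w_{\nu,m}$, outputs $1$ if the word contains a $0$, the number $\nu$ is a factorial, and $M_m$ halts on the empty input within $\nu$ steps. In all other cases it outputs $0$. If the word contains a $0$ then $m\leq\nu$ and $m$ can be read from the word, so $\cM$ can be made to run in time polynomial in $\nu$, uniformly in $m$. Fix $h$ such that $\cM$ halts within $(\nu+1)^h-1$ steps for all $\nu\geq1$, and fix admissible primes.

Now let $m$ vary. The number of forms in $\cF$ is bounded by an absolute constant. If $M_m$ does not halt, then the series in \eqref{series} vanishes and the limit is $r_0$. If $M_m$ halts, then the series equals $\sum_{j\geq j_0}B^{-j!}$ for some $j_0$. This is positive, and it is transcendental by Liouville's theorem.

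Next let $\alpha$ be computable in polynomial time. There is an exponent $c$, depending only on $\alpha$, such that for each fixed integer $B\geq2$ a one-tape machine can compute integers $A_\nu$ with $|A_\nu-B^\nu\alpha|\leq1$ in $O_B((\nu+1)^c)$ steps. Indeed this needs only an approximation of $\alpha$ to $O_B(\nu+1)$ binary places and elementary arithmetic. Put $a'_0=A_0$ and $a'_\nu=A_\nu-BA_{\nu-1}$ for $\nu\geq1$. Then $|a'_\nu|\leq B+1$ for $\nu\geq1$, and $\sum_\nu a'_\nu B^{-\nu}=\alpha$ by telescoping. Increasing $c$ if necessary, still independently of $B$, we may assume that $a'_\nu$ is also computable in $O_B((\nu+1)^c)$ steps.

Choose first an integer $h>c$, then admissible primes, which determine $B$, and then a machine $\cM$ which outputs $a'_\nu$ on words of length $\nu+1$ within this time bound. Take $m=2$. We have $a_\nu=a'_\nu$ for all large $\nu$, so the series in \eqref{series} differs from $\alpha$ by a rational number, which we absorb into $r_0$.
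\end{proof}

\begin{proof}[Proof of Theorems \ref{undec} and \ref{values}]
The families $\cF$ just constructed come from Proposition \ref{encode}. For each of them we can compute an integer $k$ and a family $\cF'$ as in Proposition \ref{transfer}. Every form in $\cF'$ has at least three variables, so \eqref{CS} gives
\[
d_{\cF'}(\T)=\lim_{p\to\infty}d_{\cF'}(\Z_p)=\frac1k\lim_{N\to\infty}d_\cF([N]).
\]
Both theorems now follow from the proof of Theorem \ref{integers}.
\end{proof}

\section{Concluding remarks}\label{Remarks}

The results above have a consequence for the shape of extremal sets. For fixed $n$, the tuples of endpoints for which a union of $n$ disjoint open arcs in $\T$ is $\cF$-free form a finite union of rational polytopes. The largest measure of such a union is therefore rational. So whenever $d_\cF(\T)$ is irrational, no finite union of intervals attains it. Note also that our results concern exact values, and do not obstruct approximating $d_\cF(\T)$ to a prescribed accuracy.

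In the integers we needed only boundedly many equations, each in three variables. Modulo $p$ we also used the sums in Proposition \ref{transfer}, whose number and length grow with the other coefficients. It would be interesting to know whether three variables suffice modulo $p$ as well.

The main case left open is that of a single equation. Our argument uses some equations to prepare the reservoir and the cells, and others to impose the edges, and we do not see how one equation could perform both tasks. We therefore ask whether $d_{\{L\}}(\T)$ is rational for every form $L$ in at least three variables, and whether the same is true in the integers. By Theorem \ref{values}, a proof of rationality would have to use some property of single equations that fails for finite families.

\end{document}
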